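\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\dt}{\frac{\partial}{\partial t}}
\newcommand{\ddt}{\frac{d}{d t}}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\nm}[1]{\left\| #1 \right\|}
\renewcommand{\bar}[1]{\overline{#1}}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Convergence of Ricci Yang-Mills flow on surfaces]{A short proof of
convergence for Ricci Yang-Mills flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Streets' theorem on long time existence and
convergence of the Ricci Yang-Mills flow for $U(1)$ bundles over closed
surfaces. No bound on the Sobolev constant is assumed, and one argument covers
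every genus and both normalizations. The convergence is exponential and
requires no diffeomorphisms or gauge transformations. The main step is a
monotone quantity built from the energy of the flow and its rate of
dissipation.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented surface and let $L \to M$ be a
$U(1)$-bundle. We regard the curvature $F$ of a connection $A$ on $L$ as a real
two-form. Consider the following equations for a metric and a connection:
\begin{gather} \label{RYM}
\begin{split}
\dt g_{ij} &= -2 \Rc_{ij} + g^{kl} F_{ik} F_{jl} + c(t) g_{ij},\\
\dt A &= - d^* F.
\end{split}
\end{gather}
With $c = 0$ this is the \emph{Ricci Yang-Mills flow} (RYM flow) of Streets and
Young \cite{thesis, Young}. When $c$ is the average of
$R - \frac{1}{2} \brs{F}^2$, with $R$ the scalar curvature, the volume is
constant and we call (\ref{RYM}) the \emph{volume normalized flow}. For unit
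volume this is the normalization used in \cite{S10}.

The main theorem of \cite{S10} describes the long time behaviour of both flows,
assuming that the Sobolev constant of $g(t)$ is bounded on finite time
intervals. We give a short proof which does not need this assumption. It goes
through a criterion involving only the volume. We say that a solution
\emph{converges exponentially} if there are a smooth metric $g_\infty$, a smooth
connection $A_\infty$ and $\delta > 0$ such that, for every $k$,
\begin{gather*}
\nm{g(t) - g_\infty}_{C^k} + \nm{A(t) - A_\infty}_{C^k} \leq C_k e^{-\delta t}.
\end{gather*}

\begin{thm} \label{criterion} Let $(g(t), A(t))$ solve RYM flow or the volume
normalized flow on a maximal interval $[0,T)$. Suppose that $\Vol(g(t))$ stays
in a compact subset of $(0,\infty)$. Then $T = \infty$, and the solution
converges exponentially to a constant curvature metric with $F$ parallel.
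\end{thm}

The volume is easy to control, and we obtain the theorem of \cite{S10} in the
following stronger form.

\begin{mainthm} Take any smooth metric on $M$ and any smooth connection on $L$
as initial data.
\begin{enumerate}
\item If $M \cong S^2$ and $[F] \neq 0$, then RYM flow and the volume
normalized flow both exist for all time. Each converges exponentially to a
round metric with $F$ parallel.
\item If $M \cong S^2$ and $[F] = 0$, then the volume normalized flow exists
for all time and converges exponentially to a round metric with $F \equiv 0$.
\item If $\chi(M) \leq 0$, then both flows exist for all time. The volume
normalized flow converges exponentially to a constant curvature metric with $F$
parallel.
\end{enumerate}
\end{mainthm}

The proof in \cite{S10}, modelled on Struwe's treatment of Ricci flow
\cite{Struwe}, rests on a chain of coupled weighted estimates for two
derivatives of the conformal factor and of $F$, followed by Chen's
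concentration-compactness theorem \cite{Chen}. Streets later removed the
Sobolev hypothesis for RYM flow, and treated torus bundles, in \cite{S22}. That
paper uses the maximum principle when $\chi(M) \leq 0$. For nontrivial bundles
over $S^2$ it uses a gauge-modified flow and an estimate of the Sobolev
constant, and it obtains convergence up to diffeomorphisms. For higher
regularity it relies on the estimates of \cite[\S 4]{S10}. Young \cite{Young}
proved stability results near fixed points.

We replace these estimates by one computation. Let $E$ be the energy of the
flow and let $D = -dE/dt$. When $D$ is differentiated, the terms coupling the
two equations cancel, and a single error term is left. An interpolation
inequality for $g(t)$, whose constant is controlled by $E$, then shows that
\begin{gather*}
\log(1 + D) + C E \quad \text{is nonincreasing.}
\end{gather*}
Hence $D$ is bounded and tends to zero. The bound gives long time existence by
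linear theory, and the decay gives convergence by a Taylor expansion of $E$.

Several ingredients are borrowed. The energy and its monotonicity are from
\cite{S10}. The use of M\"obius transformations together with Aubin's
inequality follows \cite{Struwe}, and differential inequalities for the
dissipation of conformal flows appear in \cite{Struwe, Struwe2}. The principle
behind Lemma \ref{sobolev} is known in the theory of weights: an $H^1$ bound on
$v$ makes $e^v$ a strong $A_\infty$ weight \cite{BHS}, and such weights support
Sobolev inequalities \cite{DS}; see also \cite{ACT}. We need less than this and
give a direct covering argument. The final step is the
{\L}ojasiewicz--Simon method \cite{Simon}, in a case where the gradient
inequality is elementary. The proof quotes only uniformization, linear elliptic
and parabolic theory, and the classical facts stated in section 3.

Section 2 reduces the flow to two scalar equations, and section 3 establishes
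the monotone quantity. Long time existence is proved in section 4 and
convergence in section 5. Section 6 contains some closing remarks.

\section{Reduction to Scalar Equations}

Write $F = f \, dV_g$. Then $g^{kl} F_{ik} F_{jl} = f^2 g_{ij}$ and
$-d^* F = * df$. Since $2 \Rc = R g$, the flow preserves the conformal class.
Let $g_0$ be a metric in this class with unit volume and constant scalar
curvature $R_0 = 4 \pi \chi(M)$. Write $g = e^u g_0$, so that
\begin{gather} \label{curv}
R e^u = R_0 - \Delta_0 u.
\end{gather}
The second equation of (\ref{RYM}) gives
$\dt (f \, dV_g) = \Delta_g f \, dV_g$. Therefore
\begin{gather} \label{scalar}
u_t = w := f^2 - R + c, \qquad f_t = \Delta_g f - f w.
\end{gather}
Conversely, a solution of (\ref{scalar}) gives a solution of (\ref{RYM}) by
setting $A(t) = A(0) + \int_0^t * df \, ds$.

Throughout, $\nm{h}_p$ is the $L^p$ norm and $\bar{h}$ is the average of $h$
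with respect to the \emph{evolving} metric $g$. The spaces $L^p$, $H^k$,
$W^{2,p}$ and $C^\alpha$, when named, refer to $g_0$. The Dirichlet integral
$\nm{dh}_2^2$ is the same for both metrics. Put
\begin{gather*}
V = \Vol(g), \qquad Q = \int_M F = V \bar{f}.
\end{gather*}
The number $Q$ is constant in time and vanishes exactly when $[F] = 0$. By
Gauss-Bonnet, the two flows are characterized by
\begin{gather} \label{cases}
\begin{aligned}
&\text{RYM flow:} && c = 0, && V' = \int_M w \, dV_g = \nm{f}_2^2 - R_0,\\
&\text{normalized flow:} && c = (R_0 - \nm{f}_2^2)/V, \quad &&
V' = \int_M w \, dV_g = 0.
\end{aligned}
\end{gather}

For regularity questions we write (\ref{scalar}) in the triangular form
\begin{gather} \label{triangular}
(\partial_t - e^{-u} \Delta_0) u = f^2 + c - R_0 e^{-u}, \qquad
(\partial_t - e^{-u} \Delta_0) f = - f u_t.
\end{gather}
Short time existence and uniqueness follow in the usual way. Freeze $u$ and $f$
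in the coefficient $e^{-u}$ and on the right hand sides, except in the factor
$u_t$, and solve the two linear equations in order. By the Schauder estimates
\cite[Ch.~IV]{LSU}, this defines a bounded Lipschitz map from a ball about the
initial data in the parabolic H\"older space $C^\alpha(M \times [0,\tau])$ into
$C^{2 + \alpha}$, uniformly for $\tau \leq 1$. Functions vanishing at $t = 0$
satisfy $\nm{z}_{C^\alpha} \leq C \tau^{1 - \alpha/2} \nm{z}_{C^{2+\alpha}}$,
so the map is a contraction for small $\tau$. The fixed point is smooth by the
same estimates.

\section{Integral Estimates}

Define the Liouville energy, the total energy and the dissipation by
\begin{gather*}
S(u) = \tfrac{1}{2} \nm{du}_2^2 + R_0 \int_M u \, dV_0, \qquad
E = S(u) + \nm{f}_2^2, \qquad
D = \nm{w}_2^2 + 2 \nm{df}_2^2.
\end{gather*}

\begin{prop} \label{identities} Along either flow, $E' = -D$ and
\begin{gather} \label{Dprime}
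D' = - 2 \nm{dw}_2^2 - 4 \nm{f_t}_2^2 + \int_M (2 f^2 + 2 c - w) \, w^2 \, dV_g.
\end{gather}
\begin{proof} By (\ref{cases}), the products $c \int_M w \, dV_g$ and
$c' \int_M w \, dV_g$ vanish for both flows. From (\ref{curv}) and
(\ref{scalar}),
\begin{gather*}
\ddt S(u) = \int_M R w \, dV_g, \qquad
\ddt \nm{f}_2^2 = - 2 \nm{df}_2^2 - \int_M f^2 w \, dV_g.
\end{gather*}
Adding these and using $R - f^2 = c - w$ gives $E' = -D$.

Differentiating (\ref{curv}) gives $R_t = - \Delta_g w - R w$, and so
$w_t = \Delta_g w + R w + 2 f f_t + c'$. Hence
\begin{gather*}
\ddt \nm{w}_2^2 = - 2 \nm{dw}_2^2 + \int_M (2R + w) \, w^2 \, dV_g
+ 4 \int_M f w f_t \, dV_g.
\end{gather*}
Since the Dirichlet integral is conformally invariant,
\begin{gather*}
\ddt \, 2 \nm{df}_2^2 = - 4 \int_M f_t \, \Delta_g f \, dV_g
= - 4 \nm{f_t}_2^2 - 4 \int_M f w f_t \, dV_g.
\end{gather*}
The terms in $f w f_t$ cancel in the sum, and $2R + w = 2f^2 + 2c - w$.
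\end{proof}
\end{prop}

To extract bounds from $E$ on the sphere we need three classical facts. Let $x$
denote the position vector of $S^2 \subset \mathbb{R}^3$, and call a metric
$e^v g_0$ \emph{balanced} if $\int_{S^2} x e^v \, dV_0 = 0$.
\begin{itemize}
\item Every metric $e^u g_0$ has a balanced pullback under some M\"obius
transformation (Hersch \cite{Hersch}).
\item The Liouville energy of $e^u g_0$ is unchanged by M\"obius pullback
(Onofri \cite{Onofri}; see also \cite{CY}).
\item If $e^v g_0$ is balanced and $\epsilon > 0$, then (Aubin \cite{Aubin})
\begin{gather} \label{aubin}
\log \int_{S^2} e^v \, dV_0 \leq \left( \frac{1}{32 \pi} + \epsilon \right)
\nm{dv}_2^2 + \int_{S^2} v \, dV_0 + C_\epsilon.
\end{gather}
\end{itemize}
At each time, choose a M\"obius transformation $\phi$ which balances $g$ if
$M \cong S^2$, and let $\phi$ be the identity otherwise. No regularity of
$\phi$ in $t$ will be needed. Define $v$ by
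\begin{gather*}
\phi^* g = V e^v g_0, \qquad \text{so that} \quad \int_M e^v \, dV_0 = 1.
\end{gather*}

\begin{lemma} \label{coercive} There is a constant $C = C(g_0)$ such that
\begin{gather} \label{split}
E = S(v) + R_0 \log V + \nm{f}_2^2, \qquad
S(v) \geq \tfrac{1}{6} \nm{dv}_2^2 - C.
\end{gather}
\begin{proof} The identity holds because $S(u) = S(v + \log V)$. If
$R_0 \leq 0$, the inequality follows from Jensen's inequality
$\int_M v \, dV_0 \leq 0$. If $R_0 = 8 \pi$, it follows from (\ref{aubin}) with
$\frac{1}{32\pi} + \epsilon = \frac{1}{24 \pi}$.
\end{proof}
\end{lemma}

\begin{lemma} \label{volume} Consider a solution of RYM flow. If $M \cong S^2$
and $Q \neq 0$, then $V$ stays in a compact subset of $(0,\infty)$. If
$\chi(M) \leq 0$, the same is true on bounded time intervals.
\begin{proof} Since $E$ is nonincreasing, (\ref{split}) gives
$R_0 \log V + \nm{f}_2^2 \leq C$. In the first case we use
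$\nm{f}_2^2 \geq Q^2/V$ and note that $8 \pi \log V + Q^2/V$ tends to infinity
at both ends of $(0,\infty)$. In the second case (\ref{cases}) gives
$0 \leq V' \leq C + \brs{R_0} V$.
\end{proof}
\end{lemma}

The next lemma takes the place of the Sobolev hypothesis. Write $\brs{B}$ for
the volume of a set $B$ and $h_B$ for the average of $h$ over $B$, both with
respect to $g_0$. There are constants $r_0, C_0 > 0$, depending only on $g_0$,
with the following two properties.
\begin{itemize}
\item (Trudinger's inequality.) If $B$ is $M$ or a $g_0$-ball of radius at most
$r_0$, then every $h \in H^1(B)$ satisfies
\begin{gather} \label{trudinger}
\frac{1}{\brs{B}} \int_B e^{\brs{h - h_B}} \, dV_0 \leq
C_0 \exp \left( C_0 \int_B \brs{dh}^2 dV_0 \right).
\end{gather}
For balls this is the scale invariant inequality on Euclidean discs
\cite[\S 7.8]{GT}, read in normal coordinates.
\item (Besicovitch's theorem \cite[\S 2.8]{Federer}.) Given a closed $g_0$-ball
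of radius at most $r_0$ centered at each point of $M$, a countable subfamily
covers $M$ with multiplicity at most $C_0$.
\end{itemize}

\begin{lemma} \label{sobolev} Let $g$ be isometric to $V e^v g_0$, where
$\int_M e^v \, dV_0 = 1$, $\nm{dv}_2 \leq K$ and $K^{-1} \leq V \leq K$. Then
$\int_M e^{p \brs{v}} \, dV_0 \leq C(p, K, g_0)$ for all $p < \infty$. Moreover
there is $C = C(K, g_0)$ such that every smooth function $h$ satisfies
\begin{gather} \label{GN}
\nm{h - \bar{h}}_4 \leq C \nm{dh}_2, \qquad
\nm{h}_4^2 \leq C \nm{h}_2 \left( \nm{h}_2 + \nm{dh}_2 \right).
\end{gather}
\begin{proof} We may assume $g = e^v g_0$. Let $\mu$ be its volume measure.
Jensen's inequality and (\ref{trudinger}) give
$e^{v_M} \leq 1 \leq C e^{v_M}$. Thus $v_M$ is bounded, and the first claim
follows by applying (\ref{trudinger}) to $pv$. In particular, every ball $B$ of
radius $r_0$ has
\begin{gather*}
\mu(B) \geq \brs{B}^2 \Big/ \int_M e^{-v} \, dV_0 \geq s_0
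\end{gather*}
for some $s_0 = s_0(K, g_0) > 0$.

Now let $B$ be any set allowed in (\ref{trudinger}), and put $s = \mu(B)$ and
$a = \int_B \brs{dh}^2 dV_0$. Applying (\ref{trudinger}) to $h/\sqrt{a}$ shows
that the average of $\brs{h - h_B}^8$ over $B$ is at most $C a^4$. Applying it
to $2v$ shows that the average of $e^{2(v - v_B)}$ is at most $C$. Also
$\brs{B} e^{v_B} \leq s$ by Jensen's inequality. So Cauchy-Schwarz gives
\begin{gather*}
\int_B \brs{h - h_B}^4 d\mu
= e^{v_B} \int_B \brs{h - h_B}^4 e^{v - v_B} \, dV_0 \leq C s a^2.
\end{gather*}
At the cost of a factor $16$ we may replace $h_B$ on the left by the
$\mu$-average $m$ of $h$ over $B$. Taking $B = M$ proves the first inequality
in (\ref{GN}). Since $m^2 \leq s^{-1} \int_B h^2 d\mu$, we also obtain
\begin{gather*}
\int_B h^4 \, d\mu \leq C s \left( \int_B \brs{dh}^2 dV_0 \right)^2
+ \frac{C}{s} \left( \int_B h^2 \, d\mu \right)^2.
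\end{gather*}

Fix $s \in (0, s_0]$. By continuity, every point is the center of a ball of
radius at most $r_0$ and $\mu$-measure exactly $s$. Sum the last inequality
over a Besicovitch subcover, using $\sum b_i^2 \leq (\sum b_i)^2$ for
$b_i \geq 0$. The result is
\begin{gather*}
\nm{h}_4^4 \leq C s \nm{dh}_2^4 + C s^{-1} \nm{h}_2^4.
\end{gather*}
For $h \neq 0$, the choice $s = s_0 \nm{h}_2^2 / (\nm{h}_2^2 + \nm{dh}_2^2)$
gives the second inequality in (\ref{GN}).
\end{proof}
\end{lemma}

From here until the end of the proof of Theorem \ref{criterion}, we fix a
solution satisfying its hypotheses. Constants may depend on the solution but
not on $t$. By $E' \leq 0$, (\ref{split}) and (\ref{cases}),
\begin{gather} \label{basic}
\brs{E} + \nm{dv}_2 + \nm{f}_2 + \brs{c} \leq C.
\end{gather}
So Lemma \ref{sobolev} applies to $g(t)$ with uniform constants.

\begin{prop} \label{monotone} For some constant $C$, the function
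$\log(1 + D) + C E$ is nonincreasing. Consequently $D$ is bounded on $[0,T)$,
and if $T = \infty$ then $D \to 0$ as $t \to \infty$.
\begin{proof} By (\ref{GN}) and (\ref{basic}),
\begin{gather*}
\nm{2 f^2 + 2c - w}_2 \leq C \big(1 + \sqrt{D} \big), \qquad
\nm{w}_4^2 \leq C \sqrt{D} \, \big( \sqrt{D} + \nm{dw}_2 \big).
\end{gather*}
The integral in (\ref{Dprime}) is bounded by the product of these two
quantities, and hence by $2 \nm{dw}_2^2 + C (1 + D) D$. Thus
\begin{gather*}
\ddt \log(1 + D) \leq C D = - C E'.
\end{gather*}
As $E$ is bounded, so is $D$. If $T = \infty$, then $E$ and
$\log(1 + D) + CE$ both have finite limits, so $D$ has a limit. This limit is
zero because $\int_0^\infty D \, dt < \infty$.
\end{proof}
\end{prop}

\section{Long Time Existence}

We first convert the bound on $D$ into a bound on $v$. Recall that $W^{2,3/2}$
embeds compactly in $C^{1/2}$ and in $H^1$.

\begin{lemma} \label{elliptic} The function
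$\rho := - \Delta_0 v - R_0 (e^v - 1)$ satisfies
$\nm{\rho}_{L^{3/2}} \leq C \sqrt{D}$. In particular $v$ is bounded in
$W^{2,3/2}$.
\begin{proof} The function $(f - \bar{f})(f + \bar{f}) - w$ differs from $R$ by
a constant. Also $\nm{f}_4 \leq C$ by (\ref{GN}) and Proposition
\ref{monotone}. Hence
\begin{gather*}
\nm{R - \bar{R}}_2 \leq \nm{f - \bar{f}}_4 \nm{f + \bar{f}}_4 + \nm{w}_2
\leq C \sqrt{D}.
\end{gather*}
The metric $e^v g_0$ has scalar curvature $V R \circ \phi$, and
$V \bar{R} = R_0$. So (\ref{curv}), applied to this metric, says that
$\rho = V (R \circ \phi - \bar{R}) e^v$. By H\"older's inequality and Lemma
\ref{sobolev},
\begin{gather*}
\nm{\rho}_{L^{3/2}} \leq \| \rho e^{-v/2} \|_{L^2} \| e^{v/2} \|_{L^6}
\leq C \sqrt{V} \nm{R - \bar{R}}_2 \leq C \sqrt{D}.
\end{gather*}
Since $v$ and $e^v$ are bounded in $L^{3/2}$, the last claim follows from the
$L^p$ estimate for $\Delta_0$.
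\end{proof}
\end{lemma}

\begin{prop} \label{regularity} If $\int_0^T \sqrt{D} \, dt < \infty$, then $u$
and $f$ are bounded on $M \times [0,T)$, together with all their derivatives.
\begin{proof} We first show that on the sphere the maps $\phi(t)$ stay in a
compact subset of the M\"obius group. Since
\begin{gather*}
\nm{\partial_t e^u}_{L^1} = \nm{w}_1 \leq \sqrt{V D},
\end{gather*}
the path $e^{u(t)}$ converges in $L^1$ as $t \to T$. The functions $e^{u(t)}$,
$0 \leq t < T$, are therefore uniformly integrable. If $\phi_j = \phi(t_j)$
leaves every compact set, then a subsequence converges to a constant map,
locally uniformly away from one point. For a closed hemisphere $H$ missing that
point we have $\brs{\phi_j(H)} \to 0$. But $v$ is bounded, so
\begin{gather*}
\int_{\phi_j(H)} e^{u(t_j)} \, dV_0 = V(t_j) \int_H e^{v(t_j)} \, dV_0
\geq C^{-1},
\end{gather*}
which is a contradiction.

It follows from Lemma \ref{elliptic} that, in every genus, $u(t)$ is bounded in
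$C^{1/2}(M)$. Thus $g(t)$ is uniformly equivalent to $g_0$. Now (\ref{basic})
and the bound on $D$ show that $u_t$ is bounded in $L^2$ and that $f$ is
bounded in $H^1$, hence in $L^p$ for all $p < \infty$. Comparing $u$ with its
average over a ball of radius $r \leq r_0$ gives
\begin{gather*}
\brs{u(x,t) - u(x,t')} \leq C r^{1/2} + C r^{-1} \brs{t - t'}.
\end{gather*}
Taking $r = r_0 \brs{t - t'}^{2/3}$ for $\brs{t - t'} \leq 1$, we see that $u$
is bounded in the parabolic H\"older space $C^{1/2}$.

We can now apply the interior linear estimates \cite[Ch.~IV]{LSU} to
(\ref{triangular}), on time intervals of a fixed length. The first right hand
side is bounded in every $L^p$, so $u$ is bounded in every $W^{2,1}_p$. Then
$f u_t$ is bounded in every $L^p$. Hence $f$ is bounded in every $W^{2,1}_p$,
and so in $C^{1/2}$. Finally, suppose that $u$ and $f$ are bounded in the
parabolic space $C^{k + 1/2}$. Then so is $c$, by (\ref{cases}). The Schauder
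estimates bound first $u$, and then $f$, in $C^{k + 2 + 1/2}$. Induction on $k$
finishes the proof.
\end{proof}
\end{prop}

If $T$ were finite, the hypothesis of Proposition \ref{regularity} would hold
because $D$ is bounded. The solution would extend smoothly to time $T$, and
then beyond it. Therefore $T = \infty$, and Proposition \ref{monotone} gives
$D \to 0$.

\section{Convergence Results}

\begin{prop} \label{gradient} There is a constant $E_\infty$ such that
$\brs{E - E_\infty} \leq C D$ for all large $t$.
\begin{proof} By (\ref{split}),
\begin{gather*}
E = \nm{f - \bar{f}}_2^2 + \Phi(V) + S(v), \qquad
\text{where } \Phi(V) = R_0 \log V + Q^2/V.
\end{gather*}
The first term is at most $CD$ by (\ref{GN}).

The second term is constant for the normalized flow. For RYM flow,
(\ref{cases}) gives
\begin{gather*}
\brs{Q^2/V - R_0} = \brs{ \int_M w \, dV_g - \nm{f - \bar{f}}_2^2 }
\leq C \sqrt{D} \to 0.
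\end{gather*}
If $Q = 0$ this forces $R_0 = 0$, and then $\Phi \equiv 0$. If $Q \neq 0$ it
forces $R_0 > 0$ and $\brs{V - V_\infty} \leq C \sqrt{D}$, where
$V_\infty = Q^2/R_0$. As $\Phi'(V_\infty) = 0$, we get
$\brs{\Phi(V) - \Phi(V_\infty)} \leq CD$.

It remains to show that $\brs{S(v)} \leq CD$. We claim first that $v \to 0$
uniformly. By Lemma \ref{elliptic}, any sequence of times tending to infinity
has a subsequence along which $v$ converges uniformly to a weak, hence smooth,
solution of
\begin{gather*}
- \Delta_0 v_* = R_0 (e^{v_*} - 1), \qquad \int_M e^{v_*} \, dV_0 = 1.
\end{gather*}
If $R_0 \leq 0$, multiplying by $v_*$ and integrating shows that $v_*$ is
constant, hence zero. If $R_0 > 0$, the metric $e^{v_*} g_0$ is round and
balanced. It is thus a M\"obius pullback of $g_0$, which means that
$e^{v_*} = (1 - \brs{b}^2)(1 - b \cdot x)^{-2}$ for some $b \in \mathbb{R}^3$
with $\brs{b} < 1$. The integral of $(b \cdot x) e^{v_*}$ is positive unless
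$b = 0$, so again $v_* = 0$. This proves the claim.

Let $P$ be the $L^2$ projection onto the kernel of $\Delta_0 + R_0$. This
kernel is trivial if $R_0 < 0$, consists of the constants if $R_0 = 0$, and is
spanned by the components of $x$ if $R_0 > 0$. In each case our normalization
of $v$ gives $P(e^v - 1) = 0$. Put $q = e^v - 1 - v$. Then
\begin{gather*}
(\Delta_0 + R_0) v = - \rho - R_0 q, \qquad P v = - P q, \qquad
\brs{q} \leq C v^2.
\end{gather*}
The elliptic estimate for $\Delta_0 + R_0$ and Lemma \ref{elliptic} yield
\begin{align*}
\nm{v}_{W^{2,3/2}}
&\leq C \nm{(\Delta_0 + R_0) v}_{L^{3/2}} + C \nm{Pv}_{L^2}\\
&\leq C \sqrt{D} + C \nm{v}_{C^0} \nm{v}_{W^{2,3/2}}.
\end{align*}
For large $t$ the last term can be absorbed, so
$\nm{v}_{W^{2,3/2}} \leq C \sqrt{D}$. Since
$\int_M v \, dV_0 = - \int_M q \, dV_0$, we conclude that
$\brs{S(v)} \leq C \nm{v}_{H^1}^2 \leq CD$.
\end{proof}
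\end{prop}

\begin{proof}[Proof of Theorem \ref{criterion}] We already know that
$T = \infty$ and $D \to 0$. By Proposition \ref{gradient}, $E$ decreases to
$E_\infty$, and for some $\delta > 0$ we have
$(E - E_\infty)' = -D \leq - 4 \delta (E - E_\infty)$ for large $t$. Hence
\begin{gather*}
\int_t^\infty D \, ds = E(t) - E_\infty \leq C e^{-4 \delta t}.
\end{gather*}
Applying H\"older's inequality on unit time intervals and summing gives
\begin{gather*}
\int_0^\infty \sqrt{D} \, ds < \infty, \qquad
\int_t^\infty D^{1/4} \, ds \leq C e^{-\delta t}.
\end{gather*}
By Proposition \ref{regularity}, $u_t = w$ and $A_t = * df$ are bounded in
every $H^k$. Their $L^2$ norms are at most $C \sqrt{D}$. The interpolation
inequality $\nm{z}_{H^k}^2 \leq C_k \nm{z}_{L^2} \nm{z}_{H^{2k}}$ therefore
gives
\begin{gather*}
\nm{u_t}_{H^k} + \nm{A_t}_{H^k} \leq C_k D^{1/4}.
\end{gather*}
Integrating in time, we find that the solution converges exponentially. In the
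limit $df = 0$ and $w = 0$. Thus $F = (Q/V) \, dV_g$ is parallel, and
$R = f^2 + c$ is constant.
\end{proof}

\begin{proof}[Proof of the Main Theorem] Theorem \ref{criterion} applies to
every solution of the volume normalized flow, and the limit has $F \equiv 0$
when $Q = 0$. By Lemma \ref{volume} it also applies to RYM flow on $S^2$ when
$[F] \neq 0$. Finally, suppose that $\chi(M) \leq 0$ and that a solution of RYM
flow has finite maximal time $T$. By Lemma \ref{volume} its volume stays in a
compact subset of $(0,\infty)$ on $[0,T)$, contradicting Theorem
\ref{criterion}.
\end{proof}

\section{Conclusions}

In case (1) of the Main Theorem, the result in \cite{S10} for RYM flow assumes
that the volume stays finite at infinity. Lemma \ref{volume} shows that this is
automatic, in agreement with \cite{S22}, and the proof of Proposition
\ref{gradient} identifies the limiting volume as $Q^2/8\pi$. The exponential
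rate was anticipated in \cite[\S 6]{S10}.

We have not treated the unnormalized flow on the trivial bundle over $S^2$,
which lies outside the Main Theorem. There the sphere shrinks to a round point
in finite time, as shown in \cite{S22} by an entropy and blowup argument.

\end{document}
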